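# Dipolar standing waves without minimax theory: a short proof of the Bellazzini–Jeanjean theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellazzini and Jeanjean proved that the dipolar Gross–Pitaevskii energy in the unstable regime has a mountain pass ground state of every mass. They also proved that, with a weak harmonic trap, the ground state is a local minimizer and there is a second solution at a mountain pass level. We give short, self-contained proofs of both theorems. In the free case, a nonzero weak limit of a suitably normalized Gagliardo–Nirenberg optimizing sequence is already the ground state. In the trapped case, both solutions are found by direct minimization.

## 1. The theorems

We study

$$-\tfrac12\Delta u+\tfrac{a^2}{2}|x|^2u+T(|u|^2)u+\mu u=0\quad\text{in }\mathbb R^3, \tag{1}$$

where $a\ge0$, $T\rho=\lambda_1\rho+\lambda_2K\star\rho$ and $K(x)=(|x|^2-3x_3^2)/|x|^5$. By [CMS, Lemma 2.3], $T$ is the Fourier multiplier with symbol

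$$\sigma(\xi)=p+q\,\xi_3^2/|\xi|^2,\qquad p=\lambda_1-\tfrac{4\pi}3\lambda_2,\quad q=4\pi\lambda_2 .$$

We assume the *unstable regime*: either $\lambda_2>0$ and $p<0$, or $\lambda_2<0$ and $p+q=\lambda_1+\frac{8\pi}{3}\lambda_2<0$. Thus $\sigma$ is negative on one of the coordinate axes. Put

$$M(u)=\|u\|_2^2,\quad A(u)=\|\nabla u\|_2^2,\quad D(u)=\|xu\|_2^2,\quad B(u)=\int T(|u|^2)|u|^2,$$

$$E_a=\tfrac12(A+a^2D+B),\qquad Q_a=A-a^2D+\tfrac32B .$$

For $a=0$ we work in $H^1(\mathbb R^3,\mathbb C)$ and omit the terms $a^2D$. For $a>0$ we work in $\Sigma=\{u\in H^1: D(u)<\infty\}$. Fix $c>0$ and let $S=\{M=c\}$ in the relevant space.

The critical points of $E_a|_S$ are the $u\in S$ that solve (1) for some $\mu\in\mathbb R$. A *ground state* is a critical point of least energy. Define

$$\kappa=\sup_{u\in H^1\setminus\{0\}}\frac{-B(u)}{A(u)^{3/2}M(u)^{1/2}},\qquad \gamma=\frac{2}{27\kappa^2c}.$$

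We check in Section 3 that $0<\kappa<\infty$. Below, $\delta>0$ is any fixed number small enough for (7) to hold.

**Theorem A** ([BJ, Theorem 1.1]). *Let $a=0$. The class $\Gamma$ of continuous paths $g:[0,1]\to S$ with $A(g(0))\le\delta$ and $E_0(g(1))<0$ is nonempty, and*

$$\inf_{g\in\Gamma}\max_{[0,1]}E_0\circ g=\gamma>\sup_{g\in\Gamma}\max\{E_0(g(0)),E_0(g(1))\}.$$

*There is a ground state $u\ge0$ with $E_0(u)=\gamma$. It solves (1) with $\mu=\gamma/c>0$.*

**Theorem B** ([BJ, Theorem 1.6]). *Let $k=\frac{96}{25}\gamma$ and $B_k=\{u\in S:A(u)<k\}$. There is $a_0>0$ such that the following hold for $0<a\le a_0$.*

1. *There is a ground state $u_a^1\ge0$. Every ground state $u_a$ is a topological local minimizer on $B_k$, that is,*
$$u_a\in B_k,\qquad E_a(u_a)=\inf_{B_k}E_a<\inf_{\partial B_k}E_a .$$
2. *There is a second critical point $u_a^2\ge0$ at a mountain pass level. Precisely, let $e_0,e_1\in S$ be any real functions with $A(e_0)+a^2D(e_0)\le\delta$ and $E_a(e_1)<0$. Such functions exist, and $e_0=u_a^1$ is allowed. Then, with $g$ ranging over the continuous paths in $S$ from $e_0$ to $e_1$,*
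$$E_a(u_a^2)=\min_g\max_{[0,1]}E_a\circ g>\max\{E_a(e_0),E_a(e_1)\}.$$
3. *We have $0<E_a(u_a^1)<E_a(u_a^2)$, so $u_a^2$ is an excited state. As $a\to0$, $E_a(u_a^2)\to\gamma$, and all ground states satisfy $A(u_a)\le6E_a(u_a)=O(a)$.*

The endpoints used in [BJ] are a widely spread and a highly concentrated dilate of a nonnegative free ground state. For small $a$ they are admissible in part 2, so our level is theirs.

## 2. Earlier proofs and what is new

**Theorem A.** The proof in [BJ] uses Ghoussoub's localized minimax principle, strict monotonicity of the level in $c$, the $pqr$ lemma, Lieb's translation lemma and a Brezis–Lieb splitting of $B$.

The shortest earlier route I know is to rescale the optimizer for $\kappa$ found by Antonelli and Sparber [AS]. For the link between the two problems, see [BJ, Theorem 1.2] and [DFH, (2.5)]. The construction in [AS] needs Lieb's lemma, the Brezis–Lieb lemma, a separate splitting argument for the nonlocal term, and a subadditivity inequality.

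Here no sequence is split into a limit and a remainder. The weak limit solves the equation. The Pohozaev identity, which is needed anyway to identify ground states, then shows that no mass was lost.

**Theorem B.** In [BJ], the second solution comes from Jeanjean's method [J]. Ekeland's principle, applied to paths for an auxiliary functional on $S\times\mathbb R$, gives a bounded Palais–Smale sequence, which is then shown to converge. The proof also uses Theorem A and the spatial decay of the free ground state. The later extension to rotating dipolar gases [WYT] uses the same minimax method.

Here $u_a^2$ is obtained by minimizing the maximum of the energy along a truncated dilation ray. Weak lower semicontinuity gives the minimizer, and two algebraic identities show that it is a critical point. No minimax principle or Palais–Smale sequence is used, and the construction does not need the free ground state.

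**Credit.** What is new is the proofs. Several of their ingredients are known.

- The unit-cube estimate goes back to Lions [L].
- Perturbing an optimizing sequence by a fixed test function is an idea of Brezis and Lieb [BL].
- Minimizing a maximum over fibres is the Nehari method, as in [SW]. For dilation fibres see [J, So].
- For a partially confined cubic system, Tang, Sun and Liu [TSL] identify a mountain pass level with an infimum over part of the Pohozaev set. Our threshold $k/3=\frac{32}{25}\gamma$ has a counterpart there, as do our paths that interpolate densities. They attain the level, in their noncompact setting, through Palais–Smale sequences and a profile decomposition.

Apart from the formula for $\sigma$, the proofs of Theorems A and B use only textbook facts: the Sobolev and Gagliardo–Nirenberg inequalities, Rellich's theorem, $A(|u|)\le A(u)$ and the scalar implicit function theorem. The standard Pohozaev identity is proved in the Appendix.

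## 3. Preliminaries

Since $\sigma$ is bounded, $|B(u)|\le C\|u\|_4^4\le C'A(u)^{3/2}M(u)^{1/2}$. Hence $\kappa<\infty$.

Suppose $\sigma=\sigma_j<0$ on the $j$th axis. Let $L_s$ multiply the $j$th coordinate by $s$, and take a real $\varphi\in C_c^\infty\setminus\{0\}$. By dominated convergence,

$$sB(\varphi\circ L_s)=(2\pi)^{-3}\int\sigma(L_s\xi)\,|\widehat{\varphi^2}(\xi)|^2d\xi\longrightarrow\sigma_j\|\varphi\|_4^4<0\qquad(s\to\infty).$$

Hence $\kappa>0$.

By the definition of $\gamma$, we have $\kappa\sqrt{6\gamma c}=\frac23$. Therefore

$$-B\le\tfrac23A\sqrt{A/(6\gamma)}\quad\text{on }S, \tag{2}$$

and in particular

$$E_a\ge\tfrac16A+\tfrac12a^2D\quad\text{on }S\cap\{A\le6\gamma\}. \tag{3}$$

The dilation $u^t(x)=t^{3/2}u(tx)$ preserves $S$. Since $\sigma$ is homogeneous of degree zero,

$$E_a(u^t)=\tfrac12\big(t^2A(u)+t^{-2}a^2D(u)+t^3B(u)\big),\qquad t\,\partial_tE_a(u^t)=Q_a(u^t). \tag{4}$$

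The definitions give

$$E_a-\tfrac13Q_a=\tfrac16A+\tfrac56a^2D. \tag{5}$$

The Pohozaev identity states that

$$Q_a(u)=0\quad\text{for every weak solution }u\text{ of (1), of any mass and for any }\mu\in\mathbb R. \tag{6}$$

Finally, since $|B|\le CA^{3/2}$ on $S$, we may fix $\delta\in(0,\gamma]$, independent of $a$, so that

$$E_a\le\gamma/2\quad\text{on }\Lambda_a:=\{u\in S:A(u)+a^2D(u)\le\delta\}. \tag{7}$$

## 4. Proof of Theorem A

**Step 1. A nonzero weak limit.** Take an optimizing sequence $u_n$ for $\kappa$. Replacing $u_n$ by $|u_n|$, we may assume $u_n\ge0$. The quotient is invariant under $u\mapsto\alpha u(\lambda\,\cdot)$, so we may also arrange that

$$M(u_n)=c,\qquad A(u_n)=6\gamma,\qquad\text{and hence}\quad B(u_n)\to-4\gamma .$$

Tile $\mathbb R^3$ by unit cubes $\omega$. The Sobolev inequality on each cube gives

$$-B(u_n)\le C\sum_\omega\|u_n\|_{L^4(\omega)}^4\le C'\|u_n\|_{H^1}^2\sup_\omega\|u_n\|_{L^4(\omega)}^2 .$$

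So after translations $\|u_n\|_{L^4([0,1]^3)}$ stays away from zero. By Rellich's theorem, a subsequence converges weakly in $H^1$ and strongly in $L^4_{\rm loc}$ to some $u\ge0$ with

$$u\neq0,\qquad M(u)\le c,\qquad A(u)\le6\gamma. \tag{8}$$

**Step 2. The limit solves (1).** The functional $F=B+\kappa A^{3/2}M^{1/2}$ is nonnegative, and $F(u_n)\to0$. Fix a real $\varphi\in C_c^\infty$. At $u_n+s\varphi$, the quantities $A$, $M$, $B$ are polynomials in $s$ with bounded coefficients, and the first two have constant terms $6\gamma$ and $c$. So for small $|s|$, uniformly in $n$,

$$0\le F(u_n+s\varphi)\le F(u_n)+sF'(u_n)\varphi+Cs^2 .$$

Letting $n\to\infty$ and then $s\to0^\pm$ gives $F'(u_n)\varphi\to0$. By our normalization,

$$\tfrac14F'(u_n)\varphi=\int\Big(\tfrac12\nabla u_n\cdot\nabla\varphi+T(u_n^2)u_n\varphi+\frac\gamma c\,u_n\varphi\Big).$$

In $L^2$ we have $u_n^2\rightharpoonup u^2$, hence $T(u_n^2)\rightharpoonup T(u^2)$, while $u_n\varphi\to u\varphi$ strongly. Thus $u$ solves (1) with $\mu=\gamma/c$.

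**Step 3. The limit is a ground state.** By (6), every nonzero solution $v$ of (1) satisfies $\frac23A(v)=-B(v)\le\kappa A(v)^{3/2}M(v)^{1/2}$. Hence

$$A(v)M(v)\ge6\gamma c,\qquad E_0(v)=\tfrac16A(v).$$

For $v=u$, this and (8) force $M(u)=c$, $A(u)=6\gamma$ and $E_0(u)=\gamma$. For any solution $v\in S$, it gives $E_0(v)\ge\gamma$.

**Step 4. The level.** By (3), every path in $\Gamma$ ends in $\{A>6\gamma\}$. It therefore crosses $\{A=6\gamma\}$, where $E_0\ge\gamma$. Conversely, $E_0(u^t)=\gamma(3t^2-2t^3)$, so a long enough segment of the ray $t\mapsto u^t$ is a path in $\Gamma$ with maximum $\gamma$. By (7), all endpoints have energy at most $\gamma/2$. ∎

## 5. Proof of Theorem B

Let $a>0$, and note that $k=(\frac45)^2\,6\gamma$. For $w\in S$ put

$$I(w)=\{t>0:A(w^t)\ge k\},\qquad\Phi(w)=\sup_{t\in I(w)}E_a(w^t).$$

The set $I(w)$ is a closed half-line, and $\Phi$ is invariant under dilations. The two solutions will attain

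$$m_a=\inf_{S\cap\{A\le k\}}E_a\qquad\text{and}\qquad\beta_a=\inf_S\Phi .$$

**Lemma.** *Let $w\in S$ with $E_a(w)<k/3$.*

*(i) If $A(w)=k$, then $Q_a(w)>0$.*

*(ii) If $A(w)>k$ and $Q_a(w)=0$, then $E_a(w)=\Phi(w)\ge\beta_a$.*

*Proof.* (i) By (2), $-B(w)\le\frac8{15}k$. Hence

$$2E_a(w)+Q_a(w)=2A(w)+\tfrac52B(w)\ge\tfrac23k>2E_a(w).$$

(ii) By (4), the function $f(t)=E_a(w^t)$ satisfies

$$t^2f''(t)=6f(t)-2A(w^t). \tag{9}$$

Let $J$ be the component of $\{t\in I(w):f(t)<k/3\}$ that contains $1$. By (9), $f$ is strictly concave on $J$. Since $f'(1)=0$, we get $f\le f(1)<k/3$ on $J$. So $J$ is closed as well as open in $I(w)$. Hence $J=I(w)$ and $\Phi(w)=f(1)$. ∎

The only compactness we need is the following.

**(C)** *Let $w_n\in S$ with $A(w_n)\le k$ and $\sup_nE_a(w_n)<\infty$. Then there is $u\in S$ with $u\ge0$ and $A(u)\le k$ such that, along a subsequence,*

$$E_a(u^t)\le\liminf_nE_a(w_n^t)\quad\text{for every }t>0 .$$

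Indeed, $|w_n|$ is bounded in $\Sigma$ by (3). Let $u$ be the weak limit of a subsequence. Rellich's theorem and the bound $\int_{|x|>R}|w_n|^2\le D(w_n)/R^2$ give convergence in $L^2$, and then in $L^4$ by interpolation. So $M$ and $B$ converge, while $A$ and $D$ are lower semicontinuous. Now apply (4).

**Step 1. The levels as $a\to0$.** Testing with $\varphi^{\sqrt a}$ for a fixed $\varphi\in S$ gives $0\le m_a\le Ca$ for small $a$.

Every ray meets $\{A=6\gamma\}$, and $6\gamma>k$. So (3) gives $\beta_a\ge\gamma$. If $\varphi\in S$ has $A(\varphi)=k$ and $B(\varphi)<0$, then

$$\beta_a\le\max_{t>0}E_0(\varphi^t)+\tfrac12a^2D(\varphi)=\frac{2A(\varphi)^3}{27B(\varphi)^2}+\tfrac12a^2D(\varphi).$$

The fraction is dilation invariant, and $\Sigma$ is dense in $H^1$. So its infimum over such $\varphi$ is $2/(27\kappa^2c)=\gamma$. Hence $\beta_a\to\gamma$.

Choose $a_0$ so that, for $0<a\le a_0$,

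$$6m_a\le\delta,\qquad\beta_a\le\gamma+\frac{\delta^2}{48\gamma}. \tag{10}$$

Since $\delta\le\gamma$, this implies $6m_a<k$ and $m_a<\gamma\le\beta_a<\frac{32}{25}\gamma=k/3$.

**Step 2. Ground states.** By (C) with $t=1$, the infimum $m_a$ is attained at some $u_a^1\ge0$. By (3) and (10), $m_a>0$ and $u_a^1\in\Lambda_a\subset B_k$. Thus $u_a^1$ is an interior minimizer, hence a critical point. On $\partial B_k\subset\{A=k\}$ we have $E_a\ge k/6>m_a$.

Let $v$ be any critical point with $E_a(v)\le m_a$. By (5) and (6), $A(v)\le6E_a(v)<k$. So $v\in B_k$ and $E_a(v)=m_a$. The ground states are therefore exactly the minimizers of $E_a$ on $B_k$, and they satisfy $A\le6m_a=O(a)$.

**Step 3. The second solution.** Take $w_n\in S$ with $\Phi(w_n)\to\beta_a$, dilated so that $A(w_n)=k$. Then $E_a(w_n^t)\le\Phi(w_n)$ for all $t\ge1$. So (C) gives a nonnegative $u\in S$ with

$$A(u)\le k,\qquad E_a(u^t)\le\beta_a\quad\text{for all }t\ge1 .$$

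Since $I(u)\subset[1,\infty)$, it follows that $\Phi(u)=\beta_a$.

As $\Phi(u)$ is finite, (4) shows that $B(u)<0$ and that the supremum defining $\Phi(u)$ is attained. By Lemma (i), it is not attained at the endpoint of $I(u)$. Hence some dilate $v\ge0$ of $u$ satisfies

$$A(v)>k,\qquad Q_a(v)=0,\qquad E_a(v)=\beta_a .$$

To see that $v$ is critical, let $v_s$ be any $C^1$ curve in $S$ with $v_0=v$. Put $G(s,t)=E_a(v_s^t)$. By (4), $G$ and $G_t$ are $C^1$, and $G_t(0,1)=0$. By (9), $G_{tt}(0,1)<0$. The implicit function theorem gives a $C^1$ function $t(s)$ with $t(0)=1$ and $G_t(s,t(s))=0$.

For small $s$, Lemma (ii) applies to $v_s^{t(s)}$ and gives $G(s,t(s))\ge\beta_a=G(0,1)$. Differentiating at $s=0$ yields

$$0=G_s(0,1)+G_t(0,1)\,t'(0)=\frac{d}{ds}E_a(v_s)\Big|_{s=0}.$$

Thus $u_a^2:=v$ is a critical point of $E_a|_S$ with energy $\beta_a$. Parts 1 and 3 are proved. It remains to identify $\beta_a$ with the level in part 2.

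**Step 4. Every path from $e_0$ to $e_1$ reaches $\beta_a$.** Suppose that $E_a<\beta_a$ along such a path. We have $A(e_0)<k$, and $A(e_1)>k$ by (3). At the last point of the path where $A=k$, Lemma (i) gives $Q_a>0$. By (5), $Q_a(e_1)<0$. In between there is a point with $A>k$ and $Q_a=0$, which contradicts Lemma (ii).

Also, $E_a(e_0)\le\gamma/2$ by (7) and $E_a(e_1)<0$, so both endpoints lie strictly below $\beta_a$. An admissible $e_1$ exists, since $E_a(v^t)\to-\infty$ as $t\to\infty$.

**Step 5. Some path from $e_0$ to $e_1$ has $E_a\le\beta_a$.** We follow the ray through $v$ and join its two ends to $e_0$ and $e_1$. Any real $w,w'\in S$ are joined in $S$ by the *arc*

$$\cos\theta\;w+i\sin\theta\;w',\qquad0\le\theta\le\pi/2,$$

followed by a rotation of the phase. Along the arc, $|\cdot|^2$ and $|\nabla\cdot|^2$ are convex combinations of their values at $w$ and $w'$.

*The ray.* Let $z$ be the dilate of $v$ with $A(z)=6\gamma$. Since $E_a(z)\le\Phi(v)=\beta_a$, (3) gives $a^2D(z)\le2(\beta_a-\gamma)$. Put $\tau^2=\delta/(12\gamma)$. By (10),

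$$A(z^\tau)+a^2D(z^\tau)\le\frac\delta2+\frac{24\gamma(\beta_a-\gamma)}{\delta}\le\delta,$$

so $z^\tau\in\Lambda_a$. Since $B(z)<0$, the function $t\mapsto E_a(z^t)$ has strictly decreasing second derivative, so its only local maximum is the one at $v$. It tends to $-\infty$ as $t\to\infty$ and is at most $\gamma/2$ at $t=\tau$. Hence $E_a(z^t)\le\beta_a$ for all $t\ge\tau$.

*The first end.* The arc from $e_0$ to $z^\tau$ stays in $\Lambda_a$, where $E_a\le\gamma/2$.

*The second end.* Both $B(z)$ and $B(e_1)$ are negative. Let $z_y=z(\cdot-y)$. Along the arc from $z_y$ to $e_1$,

$$B=\cos^4\theta\,B(z)+\sin^4\theta\,B(e_1)+2\cos^2\theta\sin^2\theta\int T(e_1^2)\,z_y^2 .$$

The integral tends to $0$ as $|y|\to\infty$, because $z_y^2\rightharpoonup0$ in $L^2$. So a long translation followed by this arc gives a path $h$ from $z$ to $e_1$ in $S\cap\{B<0\}$.

By (4) and compactness of $[0,1]$, the dilated path $h^R$ lies in $\{E_a<0\}$ for large $R$. Finally, $E_a(e_1^t)\le t^3E_a(e_1)<0$ for $t\ge1$. The concatenation

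$$e_0\to z^\tau\to z^R\to e_1^R\to e_1$$

therefore has $E_a\le\beta_a$ throughout. ∎

## 6. A by-product: instability of the excited state

This section is not needed for Theorems A and B. Bellazzini and Jeanjean conjectured that their excited state is strongly unstable. For the solution $u_a^2$ constructed here, this follows from the Lemma by the argument of Berestycki and Cazenave [BC]. See [O] for a related result for the local equation at fixed frequency.

We use the Cauchy theory in [CMS] for

$$i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac{a^2}{2}|x|^2\psi+T(|\psi|^2)\psi .$$

Each datum in $\Sigma$ has a unique maximal solution, continuous in $\Sigma$. It conserves $M$ and $E_a$ and satisfies the virial identity $\frac{d^2}{dt^2}D(\psi)=2Q_a(\psi)$.

**Corollary.** *For $0<a\le a_0$ and every $\lambda>1$, the solution with datum $\psi_0=(u_a^2)^\lambda$ blows up in finite time. Since $\psi_0\to u_a^2$ in $\Sigma$ as $\lambda\to1$, the standing wave is strongly unstable.*

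*Proof.* By the strict concavity in the proof of Lemma (ii), $\psi_0$ satisfies $A>k$, $Q_a<0$ and $E_a<\beta_a$. Energy is conserved, and by the Lemma neither of the other two inequalities can fail for a first time.

Let $w$ be any value of the solution, and put $f(s)=E_a(w^s)$. We have $f(1)<\beta_a$ and $f'(1)<0$, so (9) shows that $f$ decreases on $[1,\infty)$. Since $\Phi(w)\ge\beta_a$, there is a largest $s_0\in I(w)$ with $s_0<1$ and $f(s_0)=\beta_a$. By (9), $f$ is concave on $[s_0,1]$, so

$$\beta_a\le f(1)+(s_0-1)f'(1)\le E_a(\psi_0)-Q_a(w).$$

Thus $\frac{d^2}{dt^2}D(\psi)\le2(E_a(\psi_0)-\beta_a)<0$. Since $D\ge0$, the solution cannot be global. ∎

## Appendix. Proof of the Pohozaev identity (6)

For $a=0$ this is [AS, Lemma 2.2]. The following proof covers all $a\ge0$ and needs no decay estimate.

Let $u$ solve (1) and put $\rho=|u|^2$. Then $\rho\in W^{1,3/2}\subset L^2\cap L^3$. Define a real vector field $Z$ by $\widehat Z_j=\xi_j\xi_3|\xi|^{-2}\hat\rho$. The Riesz transforms are bounded on $L^{3/2}$, so $Z\in W^{1,3/2}$. Products of two such functions lie in $W^{1,1}$ and obey the Leibniz rule. On the Fourier side one reads off

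$$T\rho=p\rho+qZ_3,\qquad\partial_lZ_j=\partial_jZ_l,\qquad\operatorname{div}Z=\partial_3\rho,\qquad\int|Z|^2=\int\rho Z_3 .$$

Hence $\rho\,\partial_jZ_3=\partial_3(\rho Z_j)-\operatorname{div}(Z_jZ)+\frac12\partial_j|Z|^2$. It follows that $\rho\,\partial_jT\rho=\sum_l\partial_lN_{jl}$, where

$$N_{jl}=\tfrac12(p\rho^2+q|Z|^2)\delta_{jl}+qZ_j(\rho\,\delta_{l3}-Z_l)\in L^1,\qquad\int\operatorname{tr}N=\tfrac32B(u).$$

Write (1) as $\Delta u=2Wu$, with $W=\frac12a^2|x|^2+T\rho+\mu\in W^{1,3/2}_{\rm loc}$. Then $Wu\in L^2_{\rm loc}$, so $u\in H^2_{\rm loc}$ by interior regularity, and

$$\sum_l\partial_l\operatorname{Re}(\partial_ju\,\partial_l\bar u)=\tfrac12\partial_j|\nabla u|^2+W\partial_j\rho,\qquad\tfrac14\Delta\rho=\tfrac12|\nabla u|^2+W\rho .$$

Subtracting $\partial_j$ of the second identity from the first gives

$$\sum_l\partial_l\big(\operatorname{Re}(\partial_ju\,\partial_l\bar u)+N_{jl}\big)-\tfrac14\partial_j\Delta\rho+a^2x_j\rho=0 .$$

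Test this with $x_j\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near the origin, and sum over $j$. The term containing $\Delta\rho$ is $O(R^{-2})$. As $R\to\infty$, dominated convergence gives $-A(u)-\frac32B(u)+a^2D(u)=0$. ∎
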